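\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Perv}{\operatorname{Perv}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\geo}{\mathrm{geo}}
\newcommand{\pH}{{}^p\!H}

\title[Uniform specialization of perverse sheaves]{Uniform specialization of perverse sheaves and their Tannaka groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

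\begin{abstract}
Let $S$ be an integral noetherian scheme on which $\ell$ is invertible, let $\cX\to S$ be a semiabelian scheme, and let $\cP$ be any $\ell$-adic perverse sheaf on the geometric generic fiber. We prove that over one dense open subset of $S$ all objects of the Tannakian category generated by $\cP$ keep their length. We also compute the Tannaka group at every point of this subset: it is the common kernel of the characters given by the skyscraper sheaves whose support specializes to the origin. For abelian schemes we find the largest subset on which this formula holds and describe the whole degeneracy locus. It follows that, over any field not algebraic over a finite field, the closed points with the generic Tannaka group are dense. This answers a question of Cadoret and Liu.
\end{abstract}

\maketitle

\section{Introduction}

Let $\ell$ be a prime, let $S$ be an integral noetherian $\Z[1/\ell]$-scheme with generic point $\eta$, and let $f:\cX\to S$ be an abelian scheme. Through convolution, a family of subvarieties of $\cX$, or more generally a family $\cP$ of perverse sheaves, attaches to each $s\in S$ a linear algebraic group $G_s$. This group embeds into the generic group $G=G_\eta$, and one would like to know when it is smaller, and by how much. One cause of degeneration is obvious. If $\cP$ is the skyscraper sheaf along a non-torsion section $a$, then $G=\G_m$, while $G_s$ is finite whenever $a(s)$ is torsion. We show that over a dense open subset of $S$ there is no other cause.

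More precisely, let $X$ be a semiabelian variety over an algebraically closed field. The quotient $P(X)$ of $\Perv(X)$ by the objects of Euler characteristic zero is Tannakian under convolution (Section~\ref{S:cat}). An object $\cP$ generates a Tannakian subcategory $\langle\cP\rangle$ with group $G(\cP)$. Set
\[\Gamma=\Gamma(\cP):=\{a\in X \mid \delta_a\in\langle\cP\rangle\}.\]
Each $a\in\Gamma$ gives a character $\kappa_a$ of $G(\cP)$. The map $a\mapsto\kappa_a$ is an injective homomorphism, so the group $\Gamma$ is finitely generated.

Let $\Perv^{\rm ULA}(\cX/S)$ be the category of universally locally acyclic (ULA) complexes with perverse geometric fibers. For such a $\cP$ put
\[G_s:=G(\cP|_{\cX_{\bar s}}),\qquad S^{\geo}_\cP:=\{s\in S\mid G_s\not\simeq G_\eta\}.\]
Building on work of Kr\"amer and Weissauer \cite[\S7]{KW2}, Cadoret and Liu proved the following.

\begin{fact}[{\cite[Thm.~1.2, Cor.~1.3--1.5]{CL}}]\label{F:CL}
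Let $S$ be a smooth geometrically connected variety over a field $k$ of characteristic $0$, and let $\cP\in\Perv^{\rm ULA}(\cX/S)$.
\begin{enumerate}
\item The length of $\cP|_{\cX_{\bar s}}$, in $\Perv(\cX_{\bar s})$ or in $P(\cX_{\bar s})$, is constant on a dense open subset depending on $\cP$. For $\Perv$, this holds for any separated $f$ of finite type.
\item If $G$ is reductive, $S^{\geo}_\cP$ lies in a countable union of strict closed subsets.
\item On a dense open subset, the maximal semisimple quotients of $G_s^\circ$ and $G^\circ$ are isogenous. If $\cP|_{\cX_{\bar\eta}}$ is simple with torsion determinant, $S^{\geo}_\cP$ is not dense.
\end{enumerate}
\end{fact}

Zurbuchen \cite[\S1]{Zu} has since constructed relative composition series over bases of arbitrary characteristic, which compare Jordan--H\"older factors across fibers as in (1). These results treat one sheaf at a time. Applied to all of $\langle\cP\rangle$, they only give a countable intersection of open sets. Cadoret and Liu leave open whether, for countable $k$, the locus $S^{\geo}_\cP$ can contain every closed point.

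Our main result gives one open set for the whole category, and identifies the group there. Fix an algebraic closure $\bar K$ of $K=k(\eta)$. A \emph{place $v$ over $s\in S$} is a valuation ring $V$ of $\bar K$ which dominates $\cO_{S,s}$ and whose residue field is algebraic over $k(s)$. Every $s$ has one. Its closed point is a geometric point $\bar s$, and nearby cycles give an exact functor
\[\psi_v:\Perv(\cX_{\bar\eta})\to\Perv(\cX_{\bar s}).\]
If $\cP$ is ULA on $\cX$, then $\psi_v(\cP|_{\cX_{\bar\eta}})=\cP|_{\cX_{\bar s}}$. When $\Gamma\subset\cX(V)$, we write $v(a)\in\cX(\bar s)$ for the reduction of $a\in\Gamma$, and
\[\Gamma_v:=\{a\in\Gamma\mid v(a)=0\}.\]

\begin{theorem}\label{T:main}
Let $\cX\to S$ be a semiabelian scheme, let $\cP\in\Perv(\cX_{\bar\eta})$ and let $G=G(\cP)$. There is a dense open $U\subset S$ such that, for every place $v$ over a point of $U$, one has $\Gamma\subset\cX(V)$, the functor $\psi_v$ induces a tensor functor $\langle\cP\rangle\to\langle\psi_v\cP\rangle$, and the following hold.
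\begin{enumerate}
\item For every $Q\in\langle\cP\rangle$,
\[\operatorname{length}_{P(\cX_{\bar s})}(\psi_vQ)=\operatorname{length}_{P(\cX_{\bar\eta})}(Q),\]
and $\psi_vQ$ is semisimple if and only if $Q$ is.
\item As a subgroup of $G$,
\begin{equation}\label{E:main}
G(\psi_v\cP)=\bigcap_{a\in\Gamma_v}\ker\kappa_a .
\end{equation}
In particular $G(\psi_v\cP)$ contains $[G,G]\,R_u(G)$, and $G/G(\psi_v\cP)$ is diagonalizable with character group $\Gamma_v$.
\end{enumerate}
\end{theorem}

There is no assumption on the characteristic, and $\cP$ need not be semisimple, arithmetic, or defined over $S$.

For abelian schemes we can say exactly where \eqref{E:main} holds. Let $G^+:=R_u(G)\,[G^\circ,G^\circ]$ be the subgroup generated by the unipotent elements of $G$. For $a\in\cX(\bar K)$, let $Z(a)\subset S$ be the inverse image, under the zero section, of the closure of $a$ in $\cX$. If $a\neq0$, this is a strict closed subset.

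\begin{theorem}\label{T:ab}
Let $\cX\to S$ be an abelian scheme, let $\cP\in\Perv^{\rm ULA}(\cX/S)$ and let $\Gamma=\Gamma(\cP|_{\cX_{\bar\eta}})$. Then $G/G^+$ is diagonalizable with character group $\Gamma$, and
\[U_\cP:=\{s\in S\mid \dim G_s^+=\dim G^+\}\]
is open and dense. Formula \eqref{E:main} holds at a place over $s$ if and only if $s\in U_\cP$. Moreover
\[S^{\geo}_\cP=(S\setminus U_\cP)\ \cup\bigcup_{a\in\Gamma\setminus\{0\}}Z(a).\]
\end{theorem}

Thus Fact~\ref{F:CL}(2) holds without reductivity, and as an equality. The next corollary settles the question on closed points.

\begin{corollary}\label{C:points}
Let $\cX\to S$ be a semiabelian scheme and let $\cP\in\Perv^{\rm ULA}(\cX/S)$.
\begin{enumerate}
\item If $\Gamma$ is finite, then $S^{\geo}_\cP$ is not dense.
\item Suppose that $S$ is a variety over a field $k$. The closed points outside $S^{\geo}_\cP$ are dense if and only if $\Gamma$ is finite or $k$ is not algebraic over a finite field.
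\item Suppose that $S$ is a curve over a number field and that $\cX_{\bar\eta}$ is an abelian variety with no isotrivial factor. Then $S^{\geo}_\cP$ has bounded height.
\end{enumerate}
\end{corollary}

The starting point is the following form of Fact~\ref{F:CL}(1). It is close to \cite[\S1]{Zu} and \cite[\S6.1]{BBD}, and its proof uses the Frattini argument of Pink's specialization theorem \cite[Thm.~8.18.2]{Ka}.

\begin{theorem}\label{T:serre}
Let $\cX\to S$ be separated and of finite type, and let $M\in\Perv(\cX_{\bar\eta})$. There is a dense open $U\subset S$ such that, for every place $v$ over a point of $U$, the functor $\psi_v$ is an equivalence between the Serre subcategories generated by $M$ and by $\psi_vM$. On these it preserves all groups $\Hom_{D^b_c}(-,-[i])$ and Euler characteristics with compact support.
\end{theorem}

The new step is the passage from one object to all of $\langle\cP\rangle$. One well chosen representation is enough to prevent a unipotent radical from degenerating. We apply this remark to the tensor product of $\cP\oplus\cP^\vee$ with the first logarithm sheaf, a unipotent local system on $\cX$. The resulting unipotent radical detects every simple object of $\langle\cP\rangle$ that is not a skyscraper sheaf.

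We do not treat commutative groups with a unipotent part, and we identify the largest open set only for abelian schemes.

\medskip\noindent\textbf{Organization of the paper.} Section~\ref{S:cat} sets up the Tannakian category in arbitrary characteristic and studies the logarithm twist. Section~\ref{S:sp} constructs the specialization functor. The statements above are proved in Section~\ref{S:proofs}, and Section~\ref{S:ex} gives examples.

\medskip\noindent\textbf{Notation and conventions.} Coefficients are in $\Lambda=\overline{\mathbb Q}_\ell$ unless otherwise stated, and Tate twists are ignored. We write $\cO$ for the ring of integers of a sufficiently large finite extension of $\mathbb Q_\ell$, and $\F$ for its residue field. A semiabelian scheme is an extension of an abelian scheme by a torus, and $m$ is its group law. We write $\chi$ for the Euler characteristic with compact support. Reductive groups may be disconnected. A property holds for \emph{almost all places} if it holds for all places over the points of some dense open subset of $S$.

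\section{Tannakian category of perverse sheaves}\label{S:cat}

\subsection{Generic vanishing}
Let $X$ be a semiabelian scheme over a strictly henselian valuation ring, possibly a field. The isogenies $[\ell^n]$ define a surjection $\pi_1(X)\to T_\ell X$, compatible with homomorphisms and with passage to geometric fibers. A character $\rho$ of finite order of $T_\ell X$ gives a local system $L_\rho$ with $m^*L_\rho\simeq L_\rho\boxtimes L_\rho$. Put $M_\rho=M\otimes L_\rho$.

We call $\rho$ \emph{good} for a perverse sheaf $M$ on a geometric fiber if $R\Gamma_c(M_\rho)\to R\Gamma(M_\rho)$ is an isomorphism of complexes concentrated in degree $0$.

\begin{proposition}\label{P:GV}
Finitely many perverse sheaves on geometric fibers of $X$ always have a common good character.
\end{proposition}

For abelian varieties in arbitrary characteristic, generic vanishing is due to Roy Choudhury and Shuddhodan \cite{RS}. We include a short proof along the same lines. The toric step is that of Gabber and Loeser \cite{GL}.

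\begin{proof}
Suppose first that $X$ is abelian of relative dimension $g>0$. Let $M$ be perverse on a geometric fiber $A$, and let $n$ be a power of $\ell$. Write $b'$ for the sum of the Betti numbers in non-zero degrees. The sum $R\Gamma([n]^*M)=\bigoplus_{\rho^n=1}R\Gamma(M_\rho)$ has $n^{2g}$ terms, so it suffices to prove that
\[b'([n]^*M)=O(n^{2g-2}).\]
The reduction of a torsion-free lattice in $M$ is perverse, and reduction can only increase Betti numbers. So we may take coefficients in $\F$.

Fix a projective embedding of $A$, with hyperplane class $h$. Let $A=A_0\supset\dots\supset A_g$ be successive general hyperplane sections, and put $N_j=([n]^*M)|_{A_j}[-j]$. The projectivized singular support of $N_j$ has dimension at most $g-j-1$ \cite{Be}, while passing through a point with a given conormal direction imposes $g-j$ conditions on a hyperplane. So $\iota:A_{j+1}\to A_j$ is properly transversal to this singular support, and $\iota^!N_j\simeq\iota^*N_j[-2]$ by \cite[Prop.~8.13]{Sa}. Hence $N_{j+1}$ is perverse. Artin vanishing on $A_j\setminus A_{j+1}$ gives $h^i(N_j)\le h^{i+1}(N_{j+1})$ for $i<0$ and $h^i(N_j)\le h^{i-1}(N_{j+1})$ for $i>0$. Since $h^0\le|\chi|+b'$, we get
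\[b'(N_j)\le 2|\chi(N_{j+1})|+3b'(N_{j+1}),\qquad b'(N_g)=0.\]

It remains to bound $\chi(N_j)$ for $j\geq1$. By the pull-back and index formulas \cite[Thm.~7.6, 7.13]{Sa}, $\pm\chi(N_j)$ is the intersection number of $CC(N_0)|_{A_j}$ with the conormal bundle of $A_j$ inside $T^*A|_{A_j}$. Here $T^*A$ is trivial and the conormal bundle is $\cO_{A_j}(-1)^{\oplus j}$. So this number is a fixed linear combination of the numbers
\[\mu_d(N_0)=\int_{\overline{CC(N_0)}}h^d\zeta^{g-d},\qquad j\le d\le g,\]
where the closure is taken in $A\times\mathbb P(T_0^*A\oplus 1)$ and $\zeta$ is the hyperplane class of the second factor. As $[n]$ is \'etale of degree $n^{2g}$ and $[n]^*h\equiv n^2h$, we have $\mu_d(N_0)=n^{2g-2d}\mu_d(M)$. This proves the bound.

In general we induct on the toric rank. Choose $\G_m\subset X$, with quotient $\pi:X\to X'$. Zariski locally on a geometric fiber of $X'$, the map $\pi$ is a projection $W\times\G_m\to W$, and $L_\rho$ is the exterior product of a local system on $W$ with the Kummer sheaf of $\rho|_{T_\ell\G_m}$. The cone of $R\pi_!M_\rho\to R\pi_*M_\rho$ is computed by the inertia cohomology of the nearby cycles of $M_\rho$ at $0$ and $\infty$. The nearby cycles of $M$ are constructible, so the cone vanishes unless $\rho|_{T_\ell\G_m}$ lies in a finite set depending on $M$.

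Choose $\rho$ avoiding these finite sets for all the given sheaves. Since $\pi$ is affine, the complexes $R\pi_!M_\rho=R\pi_*M_\rho$ are perverse. If $\rho'$ is a character of $T_\ell X'$ good for all of them, then $\rho\cdot\pi^*\rho'$ is good for all the given sheaves.
\end{proof}

\subsection{Construction}\label{SS:cons}
In the rest of this section, $X$ is a semiabelian variety over an algebraically closed field. Given Proposition~\ref{P:GV}, the construction of $P(X)$ is the usual one \cite{GL,KW1,Kr,FFK}, and we recall it briefly.

Since $L_\rho$ has trivial reduction, $\chi(M)=\chi(M_\rho)$. Hence $\chi(M)\geq0$ for perverse $M$. A complex is \emph{negligible} if all its perverse cohomology sheaves have $\chi=0$. We call $\rho$ good for a complex $C$ if it is good for all Jordan--H\"older factors of all $\pH^i(C)$. In that case $H^i_c(C_\rho)=H^0_c(\pH^i(C)_\rho)$, so $C$ is negligible if and only if $R\Gamma_c(C_\rho)=0$.

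Apply this test and the K\"unneth formula to $M*_!N=Rm_!(M\boxtimes N)$ and $M*_*N=Rm_*(M\boxtimes N)$. It shows that negligible complexes form an ideal and that the two products agree modulo this ideal. It also shows that, for perverse $M$ and $N$, the products are perverse modulo this ideal. So $M*N:=\pH^0(M*_!N)$ is an exact tensor product on $P(X)$, with unit $\delta_0$.

Put $M^\vee=[-1]^*DM$. For good $\rho$, the functor $H^0_c((-)_\rho)$ turns the natural maps $M^\vee*_!M\to\delta_0$ and $\delta_0\to M*_*M^\vee$ into the Poincar\'e pairing and its transpose. Hence $P(X)$ is rigid and $\dim M=\chi(M)$. By \cite[Thm.~7.1, Cor.~6.20]{De2}, each $\langle M\rangle$ is neutral Tannakian. The simple objects of $P(X)$ are the non-negligible simple perverse sheaves.

\subsection{The logarithm twist}
Let $E=T_\ell X\otimes\Lambda$, and regard $\Lambda\oplus E$ as an algebra with $E^2=0$. Letting $\gamma\in T_\ell X$ act by multiplication by $1+\gamma$ defines a local system $\cL$, the first logarithm sheaf. The functor $M\mapsto M^\sharp:=M\otimes\cL$ is exact on $P(X)$, and there is a natural exact sequence
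\[0\to M\otimes E\xrightarrow{\ i\ }M^\sharp\xrightarrow{\ p\ }M\to0 .\]
Multiplication is a surjection $\cL\boxtimes\cL\to m^*\cL$ whose kernel is an iterated extension of constant sheaves. It therefore induces an epimorphism in $P(X)$,
\[\mu:M^\sharp*N^\sharp\to(M*N)^\sharp .\]
The following identities hold because they hold for the local systems:
\begin{equation}\label{E:mu}
p\mu=p*p,\qquad \mu(i*1)=i(1*p),\qquad \mu(1*i)=i(p*1).
\end{equation}
Put $\widetilde\cP:=(\cP\oplus\cP^\vee)^\sharp$. Note that $\langle\cP\rangle\subset\langle\widetilde\cP\rangle$.

\begin{lemma}\label{L:gen}
If $Q\in\langle\cP\rangle$, then $Q^\sharp\in\langle\widetilde\cP\rangle$.
\end{lemma}

\begin{proof}
The property holds for $\cP$ and $\cP^\vee$. It holds for $\delta_0$, since $\delta_0^\sharp$ is a sum of copies of $\delta_0$. It passes to sums and subquotients by exactness, and to products because $\mu$ is an epimorphism.
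\end{proof}

\begin{lemma}\label{L:split}
Let $Q$ be simple in $P(X)$. If $p:Q^\sharp\to Q$ has a section in $P(X)$, then $Q$ is a skyscraper sheaf $\delta_a$.
\end{lemma}

\begin{proof}
Take $Q$ to be a simple perverse sheaf. Neither $Q$ nor $Q^\sharp$ has a negligible Jordan--H\"older factor, so the section exists in $\Perv(X)$.

On a smooth dense open subset $W$ of its support, $Q$ is a shift of a non-zero local system $F$, and $F\otimes\cL\to F$ splits. Write the section as $x\mapsto x\otimes1+\phi(x)$ with $\phi\in\End(F)\otimes E$, and let $c:\pi_1(W)\to T_\ell X$ be the natural map. Equivariance reads
\[\mathrm{id}_F\otimes c(\gamma)=\phi-\gamma\phi\gamma^{-1}.\]
Taking traces gives $c=0$. Thus $W\to X$ lifts through every $[\ell^n]$.

If $\dim W>0$, we obtain a non-constant map $u:C\to X$ from a smooth connected curve, with $u=[\ell^n]\circ u_n$ for all $n$. Let $\bar C$ be the smooth completion of $C$, and let $A$ be the abelian quotient of $X$. The degree of $\bar C\to A$ with respect to a symmetric ample line bundle is divisible by every $\ell^{2n}$, so it is zero. After translations, $u$ and the $u_n$ therefore take values in the torus. The coordinates of $u$ then have divisors on $\bar C$ divisible by every $\ell^n$. So $u$ is constant, a contradiction.
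\end{proof}

\subsection{Groups without unipotent elements}
The next result is needed for Theorem~\ref{T:ab} but not for Theorem~\ref{T:main}. Over $\mathbb C$ and over finite fields it goes back to Weissauer \cite{We}; see also \cite{KW1} and \cite[Ch.~8]{FFK}, and \cite{Po} for holonomic $D$-modules. The logarithm twist gives a proof for all perverse sheaves in all characteristics.

\begin{proposition}\label{P:ac}
Let $X$ be an abelian variety, let $\cP\in P(X)$ and let $G=G(\cP)$. Then $G/G^+$ is diagonalizable with character group $\Gamma(\cP)$.
\end{proposition}

\begin{proof}
The identity component of $G/G^+$ is a torus. So we must show that a simple object $Q$ such that $G(Q)^\circ$ is a torus is a skyscraper sheaf.

\emph{Step 1: $G(Q)$ is finite.} Let $\omega$ be a fiber functor on $\langle\widetilde Q\rangle$ and let $u\in\Lie G(\widetilde Q)$. For $M\in\langle Q\rangle$, the element $u$ acts by zero on $\omega(M)$. By Lemma~\ref{L:gen} it also acts on $\omega(M^\sharp)$. This action has the form $iD_Mp$, for a map $D_M:\omega(M)\to\omega(M)\otimes E$ natural in $M$.

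Since $\mu$ commutes with $u$, the identities \eqref{E:mu} give
\[D_{M*N}=D_M\otimes1+1\otimes D_N .\]
Hence $D\in\Lie G(Q)\otimes E=0$. So $u$ kills $\omega(\widetilde Q)$, and $u=0$. Thus $G(\widetilde Q)$ is finite, $p:Q^\sharp\to Q$ splits, and Lemma~\ref{L:split} applies.

\emph{Step 2: $\chi(Q)=1$.} Put $C=Q*_!Q^\vee$. As $X$ is proper, coevaluation and evaluation are maps $\delta_0\to C\to\delta_0$ in $D^b_c(X)$. Their cones are negligible. Consider the distinguished triangle
\[C\otimes E\to Q^\sharp*_!Q^\vee\to C\to .\]
Pull it back along $\delta_0\to C$ and push it out along $C\otimes E\to\delta_0\otimes E$. This changes the middle term only by negligible complexes. The new triangle splits, because $\Hom(\delta_0,\delta_0[1])=0$ in $D^b_c(X)$. So $Q^\sharp*Q^\vee$ is a sum of copies of $\delta_0$ in $P(X)$. Multiplying by $Q$ shows that $Q^\sharp$ is semisimple, and Lemma~\ref{L:split} applies again.

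\emph{Step 3: the general case.} Let $N$ be the order of $\pi_0G(Q)$. By Step 1, the irreducible representations of $\pi_0G(Q)$ are sheaves $\delta_a$ with $Na=0$. The exact tensor functor $[N]_*$ sends them to $\delta_0$. Hence $G([N]_*Q)\subset G(Q)^\circ$ is diagonalizable. By Step 2, $[N]_*Q$ has a skyscraper sheaf among its Jordan--H\"older factors.

On the other hand, finite direct images commute with intermediate extension, and induction from a subgroup of finite index preserves semisimplicity. So $[N]_*Q$ is a sum of simple perverse sheaves whose supports have the same dimension as that of $Q$. This dimension must be $0$.
\end{proof}

\section{Specialization}\label{S:sp}

\subsection{Nearby cycles}
Let $\cX\to S$ be separated and of finite type. Let $v$ be a place with valuation ring $V$, which is strictly henselian. Write $\beta:\cX_{\bar\eta}\to\cX_V$ and $\alpha:\cX_{\bar s}\to\cX_V$ for the inclusions of the two fibers.

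\begin{fact}[{\cite[Thm.~1.7, Cor.~4.2, \S6]{HS}}]\label{F:HS}
With coefficients in $\F$, $\cO$ or $\Lambda$, the functor $\beta^*$ is an equivalence from ULA complexes on $\cX_V$ to $D^b_c(\cX_{\bar\eta})$, with inverse $R\beta_*$. With coefficients in $\Lambda$, the functor $\psi_v=\alpha^*R\beta_*$ is perverse $t$-exact and commutes with Verdier duality.
\end{fact}

\subsection{Compatibility with convolution}
Now let $\cX\to S$ be semiabelian. For abelian schemes the following is in \cite[\S3]{CL}; compare also \cite[\S6]{Kr}.

\begin{proposition}\label{P:tensor}
One has $\chi(\psi_vM)\le\chi(M)$ for every $M\in\Perv(\cX_{\bar\eta})$, with equality if $\cX$ is abelian. The objects for which equality holds form a Serre subcategory of $P(\cX_{\bar\eta})$, stable under $*$ and $\vee$. On this subcategory, $\psi_v$ is an exact tensor functor to $P(\cX_{\bar s})$.
\end{proposition}

\begin{proof}
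For $C\in D^b_c(\cX_{\bar\eta})$, consider the cospecialization map of the complex $Rf_!R\beta_*C_\rho$ on $\operatorname{Spec}V$,
\[c_C:R\Gamma_c(\psi_vC_\rho)\to R\Gamma_c(C_\rho).\]
It is an isomorphism if $f$ is proper. Its composite with
\[R\Gamma_c(C_\rho)\to R\Gamma(C_\rho)=R\Gamma(\cX_V,R\beta_*C_\rho)\to R\Gamma(\psi_vC_\rho)\]
is the map forgetting supports on $\cX_{\bar s}$. By Proposition~\ref{P:GV}, we may take $\rho$ good for all the complexes under consideration, on both fibers. Then $c_C$ is injective on cohomology.

This gives the inequality, and equality holds exactly when $c_M$ is an isomorphism. In particular $\psi_v$ preserves negligible objects. The function $\chi-\chi\circ\psi_v$ is additive, non-negative and invariant under $\vee$. So its zeros form a Serre subcategory stable under $\vee$.

The functors $\alpha^*$ and $\beta^*$ are symmetric monoidal for $*_!$. Hence $R\beta_*$ and $\psi_v$ are lax symmetric monoidal. Let
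\[\nu:\psi_vM*_!\psi_vN\to\psi_v(M*_!N)\]
be the structure map. By the K\"unneth formula, $c_{M*_!N}\circ R\Gamma_c(\nu_\rho)=c_M\otimes c_N$. Suppose that $c_M$ and $c_N$ are isomorphisms. As $c_{M*_!N}$ is injective on cohomology, both $c_{M*_!N}$ and $R\Gamma_c(\nu_\rho)$ are then isomorphisms. So $M*N$ lies in the subcategory and the cone of $\nu$ is negligible.
\end{proof}

Suppose that $\chi(\psi_v\cP)=\chi(\cP)$. We obtain a closed immersion $G(\psi_v\cP)\hookrightarrow G(\cP)$, well defined up to conjugacy, and $\psi_v$ is restriction of representations. For $a\in\Gamma\cap\cX(V)$ we have $\psi_v\delta_a=\delta_{v(a)}$, so
\begin{equation}\label{E:kappa}
\kappa_a|_{G(\psi_v\cP)}=1\iff v(a)=0 .
\end{equation}
The sheaf $\cL$ is defined on $\cX_V$. Therefore $\psi_v(M^\sharp)=(\psi_vM)^\sharp$, compatibly with $p$.

Finally, for $a\in\cX(\bar K)$, one has $s\in Z(a)$ if and only if $a$ reduces to $0$ at some place over $s$. For the direct implication, choose a valuation ring of $\bar K$ which dominates the local ring at $0(s)$ of the closure of $a$, with algebraic residue extension. The converse is clear.

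\section{Proofs}\label{S:proofs}

\subsection{Proof of Theorem \ref{T:serre}}
We may replace $S$ by an integral scheme $S_0$ which is finite over a dense open subset of $S$ and has function field in $\bar K$. Indeed, every dense open subset of $S_0$ contains the inverse image of one of $S$.

Let $C$ be a constructible $\cO$-complex on $\cX_{\bar\eta}$. After such a replacement, $C\otimes^L\F$ extends to a constructible $\F$-complex $\mathcal C$ on $\cX$. We may assume that $\mathcal C$ is ULA \cite[Thm.~2.13]{De1}. By Fact~\ref{F:HS}, for every place,
\begin{equation}\label{E:red}
(R\beta_*C)\otimes^L\F=\mathcal C|_{\cX_V}.
\end{equation}
We use the generic base change theorem \cite[Thm.~1.9, 2.9--2.10]{De1}: over a dense open subset of $S$, direct images and $R\mathcal Hom$ of given constructible $\F$-complexes are constructible and commute with all base changes. We also use that a map of constructible $\cO$-complexes is an isomorphism if its reduction is. Each of the next four assertions holds for almost all places.

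\smallskip
(a) \emph{Given $C$, one has $\chi(\psi_vC)=\chi(C)$.} Euler characteristics can be computed after reduction, and $Rf_!\mathcal C$ is lisse on a dense open subset.

\smallskip
(b) \emph{Given $C$ and $C'$, the map $\RHom(C,C')\to\RHom(\psi_vC,\psi_vC')$ is an isomorphism.} By Fact~\ref{F:HS} and \eqref{E:red}, its reduction is the restriction map
\[\RHom_{\cX_V}(\mathcal C,\mathcal C')\to\RHom_{\cX_{\bar s}}(\mathcal C,\mathcal C').\]
This is an isomorphism because $V$ is strictly henselian and both $R\mathcal Hom(\mathcal C,\mathcal C')$ and its direct image to $S$ commute with base change.

\smallskip
Now write a simple factor of $M$ as $j_{!*}F[d]$. We may assume that $j:W\to\cX$ is an immersion and that $W\to S$ is smooth with geometrically connected fibers of dimension $d$. Here $F$ is an irreducible local system on $W_{\bar\eta}$. Choose an $\cO$-lattice in $F$. We may assume that its reduction extends to a lisse sheaf $\mathcal F$ on $W$.

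\smallskip
(c) \emph{One has $\psi_v(j_{!*}F[d])=j_{!*}(\psi_vF[d])$.} We may assume that $j_!\mathcal F$ and $Rj_*\mathcal F$ are ULA and commute with base change. By \eqref{E:red}, the maps
\[j_!\psi_vF\to\psi_vj_!F,\qquad \psi_vRj_*F\to Rj_*\psi_vF\]
are isomorphisms after reduction, hence are isomorphisms. The assertion follows from the $t$-exactness of $\psi_v$.

\smallskip
(d) \emph{The complex $\psi_vF$ is an irreducible local system.} By \eqref{E:red}, $R\beta_*F$ has lisse reduction, so it is a lisse sheaf on $W_V$. Since $W_V$ is normal and connected, this sheaf has the same monodromy group $\Pi$ as $F$. The group $\Pi$ is a compact $\ell$-adic Lie group, so its Frattini subgroup $\Phi$ is open \cite[\S10.6]{Se}.

We may assume that the connected $\Pi/\Phi$-cover of $W_{\bar\eta}$ extends to a finite \'etale cover of $W$ with geometrically connected fibers over $S$. By normality, its pull-back to $W_V$ is the cover defined by $R\beta_*F$. So $\pi_1(W_{\bar s})$ surjects onto $\Pi/\Phi$, and hence onto $\Pi$.

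\smallskip
By (c) and (d), $\psi_v$ sends the simple factors of $M$ to simple objects. Apply (a) and (b) to these finitely many factors. By d\'evissage, (a) and (b) then hold on the whole Serre subcategory they generate. Essential surjectivity follows by induction on the length, since $\psi_v$ is bijective on $\operatorname{Ext}^1$. \qed

\subsection{Proof of Theorem \ref{T:main}}
We begin with a lemma on algebraic groups.

\begin{lemma}\label{L:group}
Let $G$ be a linear algebraic group over $\Lambda$ and let $R=R_u(G)$. There is a representation $M$ of $G$ with the following property. If $H\subset G$ is a closed subgroup and every $H$-stable subspace of $M$ is $G$-stable, then $H\supset R$ and $H/R$ is reductive.
\end{lemma}

\begin{proof}
Put $L=G/R$ and $B=R/[R,R]$, and choose a Levi decomposition $G/[R,R]=B\rtimes L$. This group acts on $B\oplus\Lambda$ by
\[(b,l)(x,t)=(lx+tb,\,t).\]
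Let $M=M_0\oplus(B\oplus\Lambda)$, where $M_0$ is a faithful representation of $L$.

Let $H$ be as in the statement. Then $M_0$ is semisimple under $H$, so the image $\bar H$ of $H$ in $L$ is reductive. The image $B'$ of $H\cap R$ in $B$ is an $H$-stable subspace. The group $H$ acts on the affine space $(B/B')\times\{1\}$ through $\bar H$, so it fixes a point $x+B'$. Thus $B'\oplus\Lambda(x,1)$ is $H$-stable, and therefore $G$-stable. Applying the elements $(b,1)$ to $(x,1)$ gives $B'=B$. Since $R$ is nilpotent, $H\cap R=R$.
\end{proof}

\emph{Choice of $U$.} Let $\widetilde G=G(\widetilde\cP)$ and $\widetilde R=R_u(\widetilde G)$. Let $M$ be a perverse sheaf corresponding to the representation that Lemma~\ref{L:group} gives for $\widetilde G$. Choose $U$ so that, for every place over a point of $U$:
\begin{itemize}
\item[--] the conclusion of Theorem~\ref{T:serre} holds for $M\oplus\cP$;
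\item[--] $\Gamma\subset\cX(V)$ and $\Gamma_v$ is torsion-free.
\end{itemize}
The second condition can be met because $\Gamma$ is finitely generated and has finite torsion subgroup.

Fix such a place $v$. Then $\chi(\psi_v\cP)=\chi(\cP)$, and $\widetilde\cP$ is an iterated extension of copies of $\cP$ and $\cP^\vee$. So Proposition~\ref{P:tensor} gives a subgroup $\widetilde H=G(\psi_v\widetilde\cP)$ of $\widetilde G$. Its image in $G$ is $H=G(\psi_v\cP)$.

Every subobject of $\psi_vM$ in $P(\cX_{\bar s})$ lifts to a perverse subsheaf. By Theorem~\ref{T:serre}, it therefore comes from a subobject of $M$. Lemma~\ref{L:group} now shows that $\widetilde H\supset\widetilde R$ and that $\widetilde H/\widetilde R$ is reductive. The image of $\widetilde R$ in $G$ is $R=R_u(G)$. Hence $H\supset R$ and $H/R$ is reductive.

\medskip
\emph{Claim. If $Q$ is an irreducible representation of $G$ with $Q^H\neq0$, then $Q=\kappa_a$ for some $a\in\Gamma_v$.}

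A non-zero invariant vector is a non-zero map $\phi:\delta_0\to\psi_vQ$ in $P(\cX_{\bar s})$. Twisting on the special fiber gives
\[\phi^\sharp:\delta_0^\sharp\to(\psi_vQ)^\sharp=\psi_v(Q^\sharp),\qquad \psi_v(p)\circ\phi^\sharp=\phi\circ p\neq0 .\]
By Lemma~\ref{L:gen}, $Q^\sharp$ is a representation of $\widetilde G$. Since $\delta_0^\sharp$ is a sum of copies of the unit, the map $p:Q^\sharp\to Q$ is non-zero on $(Q^\sharp)^{\widetilde H}$. It is therefore non-zero on the larger space $(Q^\sharp)^{\widetilde R}$.

This space is a semisimple $\widetilde G$-subrepresentation of $Q^\sharp$, and $Q$ is irreducible. So $p$ has a section in $P(\cX_{\bar\eta})$. By Lemma~\ref{L:split}, $Q=\delta_a$ for some $a\in\Gamma$. By \eqref{E:kappa}, $a\in\Gamma_v$. This proves the claim.

\medskip
\emph{Proof of (2).} Let $H'$ be the right-hand side of \eqref{E:main}. By \eqref{E:kappa}, $H\subset H'$. By the claim, $H$ and $H'$ have the same invariants in every irreducible representation of the reductive group $G/R$. So they have the same invariants in its coordinate ring. Since $H/R$ is reductive, the quotient $G/H=(G/R)/(H/R)$ is affine. The $H$-invariant functions therefore separate the cosets of $H$, and $H=H'$. The last assertion of (2) follows because $a\mapsto\kappa_a$ is injective.

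\medskip
\emph{Proof of (1).} Let $Q$ be an irreducible representation of $G$. It is semisimple under the normal subgroup $H$. Decomposing $\End_H(Q)$ under the diagonalizable group $G/H$ gives
\[\End_H(Q)=\bigoplus_{a\in\Gamma_v}\Hom_G(Q\otimes\kappa_a,Q).\]
If the term of index $a$ is non-zero, taking determinants gives $\kappa_a^{\dim Q}=1$. Then $a=0$, since $\Gamma_v$ is torsion-free. So $Q$ is irreducible under $H$, and all lengths are preserved.

Finally, $R_u(H)=R$, because $H\supset R$ and $H/R$ is reductive. A representation is semisimple if and only if the unipotent radical acts trivially. This gives the assertion on semisimplicity. \qed

\subsection{Proof of Theorem \ref{T:ab}}
The first assertion is Proposition~\ref{P:ac}. As $\cX$ is proper, Proposition~\ref{P:tensor} and \eqref{E:kappa} apply at every place. The inclusion $G_s\subset G$ gives $G_s^+\subset G^+$. Both groups are connected, so $s\in U_\cP$ if and only if $G_s\supset G^+$.

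Formula \eqref{E:main} implies $G_s\supset G^+$. Conversely, suppose that $G_s\supset G^+$. Then $G_s/G^+$ is a closed subgroup of the diagonalizable group $G/G^+$, so it is the common kernel of the characters which are trivial on it. By \eqref{E:kappa}, this is \eqref{E:main}.

Put $d(s)=\dim G_s^+$. Let $Y\subset S$ be an integral closed subscheme with generic point $t$. Applying the above and Theorem~\ref{T:main} to $\cX_Y\to Y$, we find that $d\le d(t)$ on $Y$, with equality on a dense open subset of $Y$. So if $U_\cP$ meets $Y$, it contains $t$ and a dense open subset of $Y$. As $S$ is noetherian, $U_\cP$ is open. It contains $\eta$.

A strict closed subgroup of $G$ is never isomorphic to $G$. So $S\setminus U_\cP\subset S^{\geo}_\cP$. For $s\in U_\cP$, formula \eqref{E:main} shows that $s\in S^{\geo}_\cP$ if and only if $\Gamma_v\ne0$ for one, and then every, place $v$ over $s$. By the last paragraph of Section~\ref{S:sp}, this means that $s\in Z(a)$ for some $a\in\Gamma\setminus\{0\}$. \qed

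\subsection{Proof of Corollary \ref{C:points}}
Let $U$ be as in Theorem~\ref{T:main}. A point of $U$ lies outside $S^{\geo}_\cP$ if and only if $\Gamma_v=0$ for a place $v$ over it. This gives (1), since $\Gamma_v$ is torsion-free.

For (3), pass to a finite cover of $S$ over which $\Gamma$ is defined. By Silverman's theorem \cite[Thm.~C]{Si}, specialization of sections is injective outside a set of bounded height.

We turn to (2). If $k$ is algebraic over a finite field, then $\cX(\bar s)$ is a torsion group for every closed point $s$. So if $\Gamma$ is infinite, every closed point of $U$ lies in $S^{\geo}_\cP$.

Suppose that $k$ is not algebraic over a finite field. As $U$ may be shrunk, it suffices to find one closed point of $U$ with $\Gamma_v=0$. We follow N\'eron's argument \cite[\S11.1]{Se}. Replace $k$ by $\bar k$, and $U$ by a dense open subset of a finite cover. We may then assume that $U$ is \'etale over an affine space, that the torus of $\cX$ is split, that $\Gamma\subset\cX(U)$, and that no non-zero torsion element of $\Gamma$ vanishes anywhere. These data descend to an infinite finitely generated subfield of $k$. We now work over this subfield, which is Hilbertian.

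The group
\[\Gamma'=\{b\in\cX(U)\mid \ell^nb\in\Gamma\text{ for some }n\}\]
is finitely generated. To see this, spread out $\cX$ and $\Gamma$ over a normal integral scheme $\mathcal U$ of finite type over $\Z[1/\ell]$. Since $[\ell^n]$ is finite, $\Gamma'\subset\cX(\mathcal U)$. The latter group is finitely generated by the unit theorem and the Mordell--Weil--N\'eron theorem \cite[Ch.~2, Ch.~6]{La}.

Since $\Gamma'/\ell\Gamma'$ is finite, one connected Galois \'etale cover $U'\to U$ splits all the covers $[\ell]^{-1}(b)$ with $b\in\Gamma'$. By Hilbert irreducibility, there is a closed point $s\in U$ over which the fiber of $U'$ is connected. Every $k(s)$-point of $[\ell]^{-1}(b)$ over $s$ then extends to a section over $U$.

Let $N=\{b\in\Gamma'\mid b(s)=0\}$. For $b\in N$, the point $0$ of $[\ell]^{-1}(b)$ over $s$ extends to a section $c$. Then $c\in N$ and $\ell c=b$. So $N=\ell N$, and $N$ is finite. Hence $N\cap\Gamma=0$, as required. \qed

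\section{Examples and applications}\label{S:ex}

\subsection{Both parts of the degeneracy locus occur}
Let $a_1,\dots,a_r$ be sections of an abelian scheme and let $\cP=\bigoplus\delta_{a_i}$. Then $U_\cP=S$, and $\Gamma$ is the group generated by the $a_i$. So every finitely generated group of sections occurs in Theorem~\ref{T:ab}. Deciding whether $S_\cP^{\geo}$ is dense is thus exactly the diophantine problem of linear relations among specialized sections. We do not address that problem in general.

On the other hand, consider a family of pointed smooth projective complex curves of genus $g\ge3$ with non-hyperelliptic generic fiber. Let $\cP$ be the constant perverse sheaf on its Abel--Jacobi image in the relative Jacobian. By \cite{KW3}, $G_s^+$ is $\mathrm{Sp}_{2g-2}$ for hyperelliptic fibers and $\mathrm{SL}_{2g-2}$ for the others. So $S\setminus U_\cP$ is the hyperelliptic locus, and shrinking $S$ in Theorem~\ref{T:main} cannot be avoided.

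\subsection{Reduction modulo primes}
Taking for $S$ an open subset of the spectrum of a ring of integers gives an independence statement.

\begin{corollary}
Let $X$ be an abelian variety over a number field $F$, let $\cP\in\Perv(X_{\bar F})$ and let $G=G(\cP)$. For all but finitely many primes $p$ and every place $v$ above $p$,
\[G(\psi_v\cP)^\circ=G^+,\]
and $\pi_0G(\psi_v\cP)$ is dual to the image of $\Gamma$ in the reduction of $X$ at $v$.
\end{corollary}

\begin{proof}
By Theorem~\ref{T:main} and Proposition~\ref{P:ac}, $G(\psi_v\cP)$ contains the connected group $G^+$, and the quotient is diagonalizable with character group $\Gamma/\Gamma_v$. This group is finitely generated and consists of points over $\overline{\F}_p$, so it is finite.
\end{proof}

\end{document}
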